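\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\sh}{\mathbin{\sqcup\!\sqcup}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title[Functional relations among multiple zeta functions]{Functional relations among multiple zeta functions and quasi-shuffle algebras}
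\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all finite functional relations among Euler--Zagier multiple zeta functions and their partial derivatives, when the arguments are affine forms with real slopes in any number of complex variables and the series have a common point of absolute convergence. The coefficients may involve rational, exponential and gamma functions. Every such relation follows from the harmonic product, Faulhaber's formula and the evaluation of constant series. This answers, for these families, Matsumoto's question of which relations among multiple zeta values extend to functional relations. Moreover, we show that in one variable the functions span a differential polynomial algebra, which extends the theorems of Hilbert and Ostrowski on the Riemann zeta function to every depth.
\end{abstract}

\subjclass[2020]{11M32, 05E05, 12H05, 17B01}
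\keywords{Multiple zeta functions, functional relations, quasi-shuffle algebras, multiple harmonic sums, differential independence}

\maketitle
\tableofcontents

\section{Introduction}

This paper addresses a question of Matsumoto \cite{Ma2} on the relationship between identities for multiple zeta values and identities for multiple zeta functions. We consider identities with finitely many terms and affine arguments, and we describe all of them in the region of absolute convergence.

The \textbf{Euler--Zagier multiple zeta function} of depth $r$ is
\[
\zeta(s_1,\dots,s_r)=\sum_{0<n_1<\dots<n_r}n_1^{-s_1}\cdots n_r^{-s_r}.
\]
The series converges absolutely when
\begin{equation}\label{eq:domain}
\re(s_j+\dots+s_r)>r-j+1,\qquad 1\le j\le r,
\end{equation}
see \cite{Ma1}, and it continues meromorphically to $\CC^r$ \cite{AET,Zh}. Its values at positive integers are the multiple zeta values. They satisfy many relations, among them the sum formula, duality and the shuffle relations. The oldest is Euler's identity $\zeta(1,2)=\zeta(3)$.

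One family of relations does not need the arguments to be integers. Splitting the range of summation gives
\[
\zeta(s_1)\zeta(s_2)=\zeta(s_1,s_2)+\zeta(s_2,s_1)+\zeta(s_1+s_2),
\]
and similarly in higher depth. This is the \textbf{harmonic product}, an instance of the quasi-shuffle product \cite{Ho} that also multiplies monomial quasi-symmetric functions. Around 2000 Matsumoto asked whether the other relations hold only at integers, or are likewise special cases of identities between functions \cite{Ma2}; see also \cite[Section 2]{KMT} and \cite[Question 1.1]{KS}.

Positive answers have been obtained by enlarging the class of identities. Tsumura \cite{Ts}, Nakamura \cite{Na} and Komori, Matsumoto and Tsumura \cite{KMT} use the Tornheim function and zeta functions of root systems. Hirose, Murahara and Onozuka \cite{HMO1} allow infinitely many terms and prove
\begin{equation}\label{eq:hmo}
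\sum_{n\ge0}\bigl(\zeta(s-n-2,n+2)-\zeta(-n,s+n)\bigr)=\zeta(s),
\end{equation}
which is Euler's identity at $s=3$. Komiyama and Shinohara \cite{KS} extend the shuffle relations by infinite sums whose coefficients are quotients of gamma functions. For finite identities among the Euler--Zagier functions alone, no such extension has been found, as noted in \cite{HMO2,KMT}.

The closest earlier work is that of Ikeda and Matsuoka \cite{IM}. They formulated the existence of functional relations as a precise problem, parallel to the dimension problem for multiple zeta values, and solved it in that formulation. A model case is the identity $\zeta(s,2s)=\zeta(3s)$, which is false although it holds at $s=1$. When all arguments tend to $+\infty$ together, as they do here, the terms of the series can be compared by size. We claim no novelty for linear independence over $\CC$ in that situation.

To our knowledge, however, the relations have not been determined once the ingredients of the known interpolations are admitted: constant arguments, nonpositive integer arguments and gamma factors. Then relations do exist, for example $\zeta(0,s)=\zeta(s-1)-\zeta(s)$. A greater difficulty is that a deformation which preserves the weight must have slopes of both signs. For instance,
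\[
\zeta(1+s,2-s)=\sum_{0<m<n}\frac{1}{mn^2}\Bigl(\frac nm\Bigr)^s
\]
has frequencies $\log(n/m)$ that are dense in $(0,\infty)$, and each of them occurs infinitely often. There is no first term, and several such series may converge together only in a narrow strip.

We treat all these cases at once. Our main result, Theorem~\ref{thm:main}, concerns finitely many multiple zeta functions and partial derivatives, evaluated at forms $c+a\cdot s$ with $c\in\CC$, $a\in\RR^d$ and $s\in\CC^d$, whose series converge absolutely at a common point. It says that every polynomial relation among them, with coefficients built from rational, exponential and gamma functions, follows from three rules:
\begin{enumerate}
\item expand a product by the harmonic product;
\item remove an argument that is identically a nonpositive integer, by Faulhaber's formula for sums of powers;
\item replace a factor whose arguments are all constant by its value.
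\end{enumerate}
In particular, no linear relation among multiple zeta values survives a deformation of this kind that moves the last argument of each term (Corollary~\ref{co:linear}). Riemann's functional equation shows that the common point of convergence cannot be dropped. We do not treat nonreal slopes or nonlinear arguments.

The main step is to multiply each term of a relation by a $p$-adic valuation of its frequency. For ordinary Dirichlet series this is a classical derivation \cite{Sh}. Letting the prime $p$ tend to infinity isolates one summation index, and turns a relation among infinite series into an asymptotic relation among finite harmonic sums. The coefficients of that relation are again functional relations, of smaller depth.

The paper is organized as follows. In Section~\ref{sec:sums} we set up the quasi-shuffle algebra of a semigroup of exponents and prove that its truncated sums are linearly independent, even modulo rapidly decreasing sequences. In Section~\ref{sec:line} we specialize to one variable and find all relations with constant coefficients. In Section~\ref{sec:main} we show that the resulting algebra is a differential polynomial algebra. This allows us to pass to variable coefficients and to several variables, and so to answer the question above.

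\smallskip
\noindent\textbf{Convention.} Vector spaces, algebras and tensor products are over $\CC$ unless stated otherwise. We write $\NN$ for the nonnegative integers and $v_p$ for the $p$-adic valuation.

\section{Multiple harmonic sums with semigroup exponents}\label{sec:sums}

In this section we encode the functions by words, describe the evident relations, and study the truncated sums.

\subsection{Words and their zeta functions}
For $d\ge0$ let $B_d=\RR^d\times\CC\times\NN$, with componentwise addition written $\oplus$. An element $b=(a,c,k)$ is called a \textbf{letter}, and $a(b)=a$ is its \textbf{slope}. We put
\[
b(z;s)=z^{-c-a\cdot s}(-\log z)^k,\qquad s\in\CC^d,
\]
so that $(b\oplus b')(z;s)=b(z;s)b'(z;s)$. A letter is \textbf{fixed} if its slope is zero and \textbf{moving} otherwise. A word is fixed if all its letters are, and then we omit $s$ from the notation.

Let $\CC\langle B_d\rangle$ be the free associative algebra on the set $B_d$. Its basis consists of the words $w=b_1\cdots b_r$, of length $|w|=r$, including the empty word $1$. We write $\langle\ ,\ \rangle$ for the bilinear form that makes the words orthonormal. An element has length at most $r$ if all words occurring in it do. The \textbf{quasi-shuffle product} $*$ has unit $1$ and satisfies
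\[
bu*b'v=b(u*b'v)+b'(bu*v)+(b\oplus b')(u*v).
\]
Omitting the last term gives the \textbf{shuffle product} $\sh$. Both are commutative and associative \cite{Ho}, and $u*v-u\sh v$ has length less than $|u|+|v|$.

For $w=b_1\cdots b_r$ and $n\ge1$ define
\[
\zeta_{<n}(w;s)=\sum_{0<n_1<\dots<n_r<n}b_1(n_1;s)\cdots b_r(n_r;s),
\]
with $\zeta_{<n}(1;s)=1$, and extend linearly. These sums are specializations of monomial quasi-symmetric functions with semigroup exponents. The exponent $(0,0,0)$ counts as a letter, as in the weak composition quasi-symmetric functions of \cite{GTY}. Ordering the summation indices gives the usual product rule \cite{GTY,Ho}
\begin{equation}\label{eq:product}
\zeta_{<n}(u;s)\zeta_{<n}(v;s)=\zeta_{<n}(u*v;s).
\end{equation}

\begin{defn}
The \textbf{excess} of a word with letters $(a_i,c_i,k_i)$ is $\sum_i(\re c_i-1)$. A word is \textbf{convergent} if each of its nonempty suffixes has positive excess. Let $A_d$ be the span of the convergent words.
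\end{defn}

This is condition \eqref{eq:domain} at $s=0$. Any other common point of convergence can be moved to $0$ by a translation. Since the inequalities are strict, for a convergent word the series
\[
\zeta(w;s)=\sum_{0<n_1<\dots<n_r}b_1(n_1;s)\cdots b_r(n_r;s)
\]
converges absolutely and uniformly on a tube $|\re s|<\delta$, and this remains true when further factors $\log n_i$ are inserted. Its sum is the partial derivative of order $(k_1,\dots,k_r)$ of the multiple zeta function, evaluated at $(c_1+a_1\cdot s,\dots,c_r+a_r\cdot s)$. For $f\in A_d$ we write $\zeta(f)$ for the germ of $\zeta(f;s)$ at $0$. If this germ vanishes, then $\zeta(f;s)$ vanishes on the whole tube.

\subsection{Faulhaber relations}
For $m\in\NN$ let $\pi_m=(0,-m,0)$, so that $\pi_m(z)=z^m$. A word is \textbf{reduced} if it contains no letter $\pi_m$. Let $P_m$ be the polynomial of degree $m+1$ with $P_m(n)=\sum_{0<j<n}j^m$ for $n\ge1$, and put $P_m^+(z)=P_m(z+1)$. Then
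\begin{equation}\label{eq:faul}
\sum_{n'<j<n}j^m=P_m(n)-P_m^+(n'),\qquad 0\le n'<n,
\end{equation}
and $P_m^+(0)=0$. For a polynomial $Q=\sum q_iz^i$ and a letter $b$, write $Q\cdot b=\sum q_i\,(b\oplus\pi_i)$.

A convergent word cannot end in $\pi_m$. To each factorization $w=u\pi_mbv$ of a convergent word, with $b$ a letter, we attach the \textbf{Faulhaber element}
\begin{equation}\label{eq:F}
w-u\,(P_m\cdot b)\,v+u'\,(P_m^+\cdot b')\,b\,v .
\end{equation}
Here $u=u'b'$ with $b'$ a letter, and the last term is omitted if $u$ is empty.

\begin{defn}
Let $F_d$ be the span of the Faulhaber elements. The space of \textbf{standard relations} is
\[
J_d=F_d+\sum_v A_d*\bigl(v-\zeta(v)1\bigr),
\]
where $v$ runs over the fixed convergent words.
\end{defn}

\begin{lemma}\label{lem:reduce}
\begin{enumerate}
\item $A_d$ is closed under $*$, the map $\zeta$ is an algebra homomorphism on it, and $J_d\subseteq\ker\zeta\subseteq A_d$.
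\item An element of $A_d$ of length at most $r$ is congruent modulo $F_d$ to a combination of reduced convergent words of length at most $r$, with the same coefficients on the reduced words of length $r$.
\item For every word $w$ we have $\zeta_{<n}(w;s)=\sum_xQ_x(n)\zeta_{<n}(x;s)$, a finite sum over reduced words with $|x|\le|w|$, where the polynomials $Q_x$ do not depend on $s$.
\end{enumerate}
\end{lemma}
\begin{proof}
A suffix of a word in $u*v$ is obtained by interleaving a suffix of $u$ with a suffix of $v$ and merging some pairs of letters. Each merge raises the excess by $1$. So $A_d$ is closed under $*$, and $\zeta$ is multiplicative by Eq.~\eqref{eq:product}.

In Eq.~\eqref{eq:F}, deleting $\pi_m$ raises the excess by $m+1$, while adding $\pi_i$ to a neighbor lowers it by $i\le m+1$. Hence every nonempty suffix of a new word has excess at least that of some nonempty suffix of $w$, and the new words are convergent. Summing over the index of $\pi_m$ by Eq.~\eqref{eq:faul} shows that the element \eqref{eq:F} lies in $\ker\zeta$. This proves (1).

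The new words are shorter than $w$, so (2) follows by induction on the length. The same induction gives (3), where a final letter $\pi_m$ is also allowed and contributes the factor $P_m(n)$.
\end{proof}

\subsection{Asymptotic expansions}
We will use the following standard fact several times.

\begin{lemma}\label{lem:mean}
Let $T(y)=\sum_\tau\gamma_\tau e^{-i\tau y}$, with distinct real $\tau$ and $\sum|\gamma_\tau|<\infty$. Suppose that $T(y_j)\to0$ along an increasing sequence with $y_j\to\infty$ and $y_{j+1}-y_j\to0$. Then all $\gamma_\tau$ vanish.
\end{lemma}
\begin{proof}
The function $T$ is uniformly continuous, so $T(y)\to0$ as $y\to\infty$. Hence $\gamma_\tau=\lim_{Y\to\infty}Y^{-1}\int_0^YT(y)e^{i\tau y}\,dy=0$.
\end{proof}

Let $\cE$ be the span of the functions $z^{-c}(\log z)^k$ with $c\in\CC$ and $k\in\NN$. These functions are linearly independent. A sequence $g(n)$ is \textbf{negligible} if $g(n)=O(n^{-M})$ for every $M$. It is \textbf{expandable} if for every $M$ there is $h\in\cE$ with $g(n)=h(n)+O(n^{-M})$. It \textbf{has a leading term} if
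\begin{equation}\label{eq:lead}
g(n)=n^{-\alpha}(\log n)^k\bigl(T(\log n)+o(1)\bigr),
\end{equation}
where $\alpha\in\RR$, $k\in\NN$, and $T(y)=\sum_\tau\gamma_\tau e^{-i\tau y}$ is a nonzero finite sum with real $\tau$.

\begin{lemma}\label{lem:asym}
\begin{enumerate}
\item The expandable sequences form an algebra that contains $\zeta_{<n}(w)$ for every fixed word $w$.
\item An expandable sequence is negligible or has a leading term.
\item A sequence of the form \eqref{eq:lead} is not negligible. If it is absolutely summable, then $\alpha>1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The algebra $\cE$ is closed under differentiation and integration. By the Euler--Maclaurin formula, the partial sums of an expandable sequence are therefore expandable. This gives (1) by induction on $|w|$.

For (2), suppose that $g(n)\ne O(n^{-M})$, and choose $h\in\cE$ with $g(n)=h(n)+O(n^{-M-1})$. Among the terms of $h$, keep those with least $\re c$, and among these the ones with greatest $k$. They have $\re c\le M$ and give Eq.~\eqref{eq:lead}.

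For (3), Lemma~\ref{lem:mean} shows that $T(\log n)$ does not tend to $0$. By uniform continuity there are $\eta,\theta>0$ and arbitrarily large $n_0$ such that $|g(n)|\ge\eta n^{-\alpha}$ for $n_0\le n\le(1+\theta)n_0$. Both assertions follow.
\end{proof}

\subsection{Linear independence of the truncated sums}
Regard the elements of $\cE$ as holomorphic functions on the upper half-plane, with $0<\arg z<\pi$. Let $\cR$ be the algebra generated by the functions $h(z+j)$ with $h\in\cE$ and $j\in\NN$. It is an integral domain. We call a function \textbf{regular} at a real point if it extends holomorphically from the upper half-plane to a neighborhood of that point. An element of $\cR$ is regular at all but finitely many integers.

\begin{lemma}\label{lem:summable}
\begin{enumerate}
\item If $0\ne\rho\in\cR$, then the sequences $\rho(n)$ and $\rho(-n)$ have leading terms.
\item Let $q$ lie in the fraction field of $\cR$, and suppose that $h(z)=q(z)-q(z+1)$ lies in $\cE$. Then $h$ is a polynomial. If $h=0$, then $q$ is constant.
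\end{enumerate}
\end{lemma}
\begin{proof}
(1) For large $|z|$ we have $\log(z+j)=\log z+\log(1+j/z)$. So $\rho$ is a finite sum $\sum z^{-c}(\log z)^k\eta_{c,k}(1/z)$, where the $\eta_{c,k}$ are holomorphic at $0$ and distinct exponents $c$ are incongruent modulo $\ZZ$. Expand the $\eta_{c,k}$ in Taylor series. The resulting terms are distinct and not all zero, and the dominant ones give Eq.~\eqref{eq:lead} at $z=n$ and at $z=e^{i\pi}n$.

(2) Write $q=\rho_1/\rho_2$. By (1), $\rho_2$ is nonzero at infinitely many integers of each sign. So $q$ is regular at some positive integer and at some negative integer. The function $h$ is regular at every integer $m\ne0$, so for such $m$ the function $q$ is regular at $m$ if and only if it is regular at $m+1$. It follows that $q$ is regular at every integer, and that $h$ is regular at $0$. Now $h$ is annihilated by $Q(z\,d/dz)$ for some nonzero polynomial $Q$. Its Taylor series can thus contain $z^m$ only if $Q(m)=0$, and so $h$ is a polynomial.

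If $h=0$, then $\rho_1-q(1)\rho_2$ vanishes at all positive integers, and it is zero by (1).
\end{proof}

For positive integer exponents and rational coefficients, independence results of the following type are known \cite{AS,Bo,Jo}. We use the difference equation of the sums, as those papers do.

\begin{prop}\label{prop:indep}
Let $\rho_x\in\cR$ be given for finitely many fixed reduced words $x$. If $\sum_x\rho_x(n)\zeta_{<n}(x)$ is negligible, then every $\rho_x$ is zero.
\end{prop}
\begin{proof}
Suppose not. Choose a counterexample in which the greatest length $r$ of a word with nonzero coefficient is minimal, and then the number of such words of length $r$ is minimal. Put $\rho_x=0$ for all words that do not occur. By Lemmas~\ref{lem:summable}(1) and~\ref{lem:asym}(3) we have $r\ge1$. Fix $w$ of length $r$ with $\rho_w\ne0$.

Since $\zeta_{<n+1}(xb)=\zeta_{<n}(xb)+b(n)\zeta_{<n}(x)$, replacing $n$ by $n+1$ gives a second negligible sum, with coefficients
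\[
\rho_x(z+1)+\sum_b\rho_{xb}(z+1)b(z).
\]
Multiply the second sum by $\rho_w(n)$, multiply the first by $\rho_w(n+1)$, and subtract. The result is negligible because $\rho_w$ has polynomial growth. It does not involve $w$, and it involves no new word of length $r$ or more. By minimality all its coefficients vanish. With $q_x=\rho_x/\rho_w$ this reads
\begin{equation}\label{eq:q}
q_x(z)-q_x(z+1)=\sum_bq_{xb}(z+1)b(z).
\end{equation}

For $|x|=r$ the right side is zero, so $q_x$ is constant by Lemma~\ref{lem:summable}(2). Now let $x$ be the prefix of $w$ of length $r-1$. The right side of Eq.~\eqref{eq:q} is then a linear combination, with constant coefficients, of functions $b(z)$ with $b$ different from every $\pi_m$. One of the coefficients is $q_w=1$. So it is an element of $\cE$ that is not a polynomial, contrary to Lemma~\ref{lem:summable}(2).
\end{proof}

\section{Multiple zeta functions of one variable}\label{sec:line}

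We now take $d=1$ and prove that $\ker\zeta=J_1$.

Let $U$ be the free associative algebra spanned by the reduced words, and let $L\subset U$ be the free Lie algebra generated by its letters. For a reduced word $x=x_1\cdots x_k$ and a moving letter $b$ put
\begin{equation}\label{eq:ad}
\ad_x(b)=[x_1,[x_2,\dots,[x_k,b]\dots]]
=\sum_{u,v}(-1)^{|v|}\langle u\sh\tilde v,x\rangle\,ubv,
\end{equation}
where $\tilde v$ is the reversal of $v$. The second equality records whether each $x_i$ is placed to the left or to the right. The elements $\ad_x(b)$ span the ideal $N$ of $L$ generated by the moving letters.

\subsection{Isolating one summation index}
Throughout this subsection and the next, $f\in A_1$ is a combination of reduced words of length at most $r$, and $s$ lies in a strip $|\re s|<\delta$ on which their series converge absolutely. Let $\zeta_{>n}(v;s)$ be the part of $\zeta(v;s)$ in which all indices exceed $n$. Define
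\begin{equation}\label{eq:g}
g(n;s)=\sum_w\langle f,w\rangle\sum_{w=ubv}a(b)\,\zeta_{<n}(u;s)\,b(n;s)\,\zeta_{>n}(v;s).
\end{equation}
Absolute convergence of the $\zeta(w;s)$ gives $\sum_n|g(n;s)|<\infty$.

\begin{lemma}\label{lem:expand}
There are combinations $f^{b,x}$ of reduced convergent words, indexed by letters $b$ and reduced words $x$ and almost all zero, such that
\begin{equation}\label{eq:gexp}
g(n;s)=\sum_{b,x}\zeta(f^{b,x};s)\,b(n;s)\,\zeta_{<n}(x;s).
\end{equation}
If $b$ is moving and $j=|x|+1\le r$, then $f^{b,x}$ has length at most $r-j$, and
\begin{equation}\label{eq:top}
\langle f^{b,x},y\rangle=a(b)\,\langle f,\ad_x(b)\,y\rangle\qquad\text{for all words $y$ of length $r-j$}.
\end{equation}
\end{lemma}
\begin{proof}
We suppress $s$. For $v=v_1\cdots v_k$ put
\[
H_n(v)=\sum_{n\ge n_1\ge\dots\ge n_k\ge1}v_1(n_1)\cdots v_k(n_k).
\]
For a convergent word $v$ we have
\begin{equation}\label{eq:tail}
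\zeta_{>n}(v)=\sum_{v=v'y}(-1)^{|v'|}H_n(v')\,\zeta(y).
\end{equation}
Indeed, put $n_0=n$ and let $E_i$ be the sum of $v_1(n_1)\cdots v_k(n_k)$ over the positive integers with $n_0\ge\dots\ge n_i<n_{i+1}<\dots<n_k$. The product $H_n(v')\zeta(y)$ with $|v'|=i$ equals $E_i+E_{i+1}$ for $i<k$ and $E_k$ for $i=k$. So the right side of Eq.~\eqref{eq:tail} telescopes to $E_0$.

Substituting in Eq.~\eqref{eq:g}, we obtain
\begin{equation}\label{eq:g2}
g(n)=\sum_{u,b,v',y}\langle f,ubv'y\rangle\,a(b)\,(-1)^{|v'|}\,b(n)\zeta_{<n}(u)H_n(v')\,\zeta(y).
\end{equation}
Split $H_n(v')$ according to the equalities among $n,n_1,n_2,\dots$. The part without equalities is $\zeta_{<n}(\widetilde{v'})$. Every other part is a truncated sum of a shorter word, multiplied by the function of a letter. By Eq.~\eqref{eq:product} and Lemma~\ref{lem:reduce}(3),
\begin{equation}\label{eq:lower}
b(n)\zeta_{<n}(u)H_n(v')=b(n)\zeta_{<n}(u\sh\widetilde{v'})+\cdots,
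\end{equation}
where the omitted part is a combination of terms $b'(n)\zeta_{<n}(x)$ with $x$ reduced and $|x|<|u|+|v'|$. Its coefficients do not depend on $n$ or $s$. The words of $u\sh\widetilde{v'}$ are also reduced.

Inserting Eq.~\eqref{eq:lower} into Eq.~\eqref{eq:g2} gives Eq.~\eqref{eq:gexp}, in which $f^{b,x}$ is a combination of the suffixes $y$. These are reduced and convergent. A term contributes to $f^{b,x}$ only if $|u|+|v'|\ge|x|$, and then $|y|\le r-j$. If $|y|=r-j$, then $|u|+|v'|=|x|$, and only the displayed term of Eq.~\eqref{eq:lower} contributes. Now Eq.~\eqref{eq:top} follows from Eq.~\eqref{eq:ad}.
\end{proof}

\subsection{Differentiating a relation at a prime}
To handle irrational slopes we use the following result from transcendental number theory; see \cite{Em} and \cite[Chapter 11]{Wa}.

\begin{theorem}[Emsalem, Waldschmidt]\label{thm:EW}
Let $\mathbb L=\{\lambda\in\CC\mid e^\lambda\text{ is algebraic}\}$. If $V$ is a complex subspace of $\CC^m$ with $V\cap\QQ^m=0$, then $V\cap\mathbb L^m$ has finite dimension over $\QQ$.
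\end{theorem}

\begin{lemma}\label{lem:primes}
Let $\Lambda\subset\RR$ be a finite-dimensional $\QQ$-subspace. There is a finite set $\Sigma$ of primes such that every finite relation $\sum_q\xi_q\log q=0$, over primes $q$ and with $\xi_q\in\Lambda$, has $\xi_p=0$ for all $p\notin\Sigma$.
\end{lemma}
\begin{proof}
Let $a_1,\dots,a_m$ be a basis of $\Lambda$, and write $\xi_q=\sum_i\xi_{q,i}a_i$. The vector $(\sum_q\xi_{q,i}\log q)_i\in\mathbb L^m$ determines the rational numbers $\xi_{q,i}$, by unique factorization. It lies in the subspace $\sum a_iz_i=0$, which meets $\QQ^m$ only in $0$. By Theorem~\ref{thm:EW} the relations form a finite-dimensional $\QQ$-space. Take for $\Sigma$ the primes that occur in a basis of it.
\end{proof}

\begin{prop}\label{prop:negligible}
If $\zeta(f)=0$, then $g(n;s)$ is negligible for every $s$ in the strip.
\end{prop}
\begin{proof}
Fix $s$ and write $g(n)=g(n;s)$. For real $t$ we have
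\[
0=\zeta(f;s+it)=\sum_{w=b_1\cdots b_l}\ \sum_{n_1<\dots<n_l}\langle f,w\rangle\prod_jb_j(n_j;s)\;e^{-i\lambda t},
\]
where $\lambda=\sum_ja(b_j)\log n_j$. By Lemma~\ref{lem:mean}, the terms $\langle f,w\rangle\prod_jb_j(n_j;s)$ with any given frequency $\lambda$ add up to zero.

Apply Lemma~\ref{lem:primes} to the $\QQ$-span of the slopes in $f$. For $p\notin\Sigma$, the number $\sum_ja(b_j)v_p(n_j)$ is the same for all terms of a given frequency. Multiply each term by this number and sum over all frequencies. The series still converges absolutely, since $v_p(n)\le\log n/\log2$. Grouping it by the position $j$ and the value $n=n_j$, we get
\begin{equation}\label{eq:vp}
0=\sum_{n\ge1}v_p(n)g(n)=\sum_{e\ge1}\sum_{m\ge1}g(mp^e),\qquad p\notin\Sigma.
\end{equation}

By Eq.~\eqref{eq:gexp} and Lemma~\ref{lem:asym}(1), $g$ is expandable. Suppose that it is not negligible. Then it has the form \eqref{eq:lead} with $\alpha>1$, by Lemma~\ref{lem:asym}(2) and (3). Divide Eq.~\eqref{eq:vp} by $p^{-\alpha}(\log p)^k$ and let $p\to\infty$. The terms with $e\ge2$ contribute $O(p^{-\alpha})$. The term with $e=1$ and a given $m$ is $m^{-\alpha}T(\log m+\log p)+o(1)$, and it is $O(m^{-\alpha}(1+\log m)^k)$ uniformly in $p$. By dominated convergence,
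\[
\sum_{m\ge1}m^{-\alpha}T(\log m+\log p)=\sum_\tau\gamma_\tau\,\zeta(\alpha+i\tau)\,e^{-i\tau\log p}\longrightarrow0,
\]
where $\zeta(\alpha+i\tau)$ is a value of the Riemann zeta function. The ratio of consecutive primes tends to $1$, so Lemma~\ref{lem:mean} gives $\gamma_\tau\zeta(\alpha+i\tau)=0$ for all $\tau$. As $\alpha>1$, the Euler product shows that $\zeta(\alpha+i\tau)\ne0$. Hence $T=0$, a contradiction.
\end{proof}

\begin{prop}\label{prop:key}
Let $f\in A_1$ be a combination of reduced words of length at most $r$ with $\zeta(f)=0$. Then
\[
\langle f,\nu_1\nu_2\cdots\nu_m\rangle=0
\]
whenever $m\ge0$ and $\nu_1,\dots,\nu_m\in N$ are homogeneous, with lengths adding up to $r$.
\end{prop}
\begin{proof}
We first show that $\zeta(f^{b,x})=0$ for all $b$ and $x$. Fixing $s$ turns a letter $(a,c,k)$ into the fixed letter $(0,c+as,k)$. For all but countably many $s$ in the strip, the finitely many letters in Eq.~\eqref{eq:gexp} remain distinct and the words $x$ remain reduced. For such $s$, Propositions~\ref{prop:negligible} and~\ref{prop:indep} give $\sum_b\zeta(f^{b,x};s)\,b(z;s)=0$ for each $x$. Hence $\zeta(f^{b,x};s)=0$. By continuity this holds on the whole strip.

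Now we use induction on $r$. If $r=0$, then $\langle f,1\rangle=\zeta(f)=0$. If $r\ge1$, we may assume by linearity that $\nu_1=\ad_x(b)$ with $b$ moving. Put $j=|x|+1$. The induction hypothesis applies to $f^{b,x}$ and $r-j$, and Eq.~\eqref{eq:top} gives
\[
a(b)\,\langle f,\nu_1\nu_2\cdots\nu_m\rangle=\langle f^{b,x},\nu_2\cdots\nu_m\rangle=0.
\]
Since $a(b)\ne0$, this completes the proof.
\end{proof}

\subsection{The kernel of $\zeta$}
Grade $U$ by the multiset of letters of a word. The homogeneous components are finite-dimensional, and each has a length and an excess. Choose a basis of $L$ that is homogeneous for this grading, and divide it into three parts:
\begin{itemize}
\item $\fB_1$, the elements of positive excess that involve a moving letter;
\item $\fB_2$, the elements of positive excess that involve only fixed letters;
\item $\fB_3$, the elements of excess at most $0$.
\end{itemize}
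Note that $\fB_1\subset N$. Order the basis totally, with $\fB_1<\fB_2<\fB_3$. By the Poincar\'e--Birkhoff--Witt theorem, the weakly increasing products $X_\mu=\prod_\beta\beta^{\mu_\beta}$ form a basis of $U$. Let $S_\mu\in U$ be the dual basis, taken in each homogeneous component, and write $S_\beta$ when $X_\mu=\beta$. The shuffle product is dual to the coproduct for which the elements of $L$ are primitive. This gives the well-known formula (cf.\ \cite[Chapter 5]{Re})
\begin{equation}\label{eq:pbw}
S_\mu=\frac{S_{\beta_1}\sh\cdots\sh S_{\beta_l}}{\prod_\beta\mu_\beta!}\qquad\text{if } X_\mu=\beta_1\cdots\beta_l .
\end{equation}

\begin{lemma}\label{lem:pbw}
The $S_\mu$ with $\mu$ supported on $\fB_1\cup\fB_2$ form a basis of $U\cap A_1$.
\end{lemma}
\begin{proof}
Let $I$ be the span of the reduced words that are not convergent. It is the left ideal of $U$ generated by the nonempty words of excess at most $0$, and $U\cap A_1$ is its orthogonal complement. Let $I'$ be the span of the $X_\mu$ that have a factor in $\fB_3$. It suffices to show that $I=I'$.

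Such an $X_\mu$ ends with a factor in $\fB_3$, so $I'\subseteq I$. The span $L_3$ of $\fB_3$ is a Lie subalgebra, so $I'=UL_3$ by the Poincar\'e--Birkhoff--Witt theorem, and $I'$ is a left ideal. A nonempty word of excess at most $0$ is a combination of nonempty products $X_\mu$ of the same excess. Each of them must have a factor in $\fB_3$. Thus $I\subseteq I'$.
\end{proof}

Let $\cZ=\zeta(A_1)$, and let $\cZ_r$ be the subalgebra generated by the $\zeta(w)$ with $|w|\le r$. Put $y_\beta=\zeta(S_\beta)$ for $\beta\in\fB_1$.

\begin{theorem}\label{thm:kernel}
We have $\ker\zeta=J_1$. The functions $y_\beta$ are algebraically independent over $\CC$, and $\cZ_r=\CC[\,y_\beta\mid\beta\in\fB_1,\ |\beta|\le r\,]$.
\end{theorem}
\begin{proof}
Let $Q$ be a polynomial in variables indexed by $\fB_1$, where the variable $\beta$ has weight $|\beta|$. Write $Q^*\in A_1$ for its value at the $S_\beta$, computed with the product $*$.

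We claim that every $f\in A_1$ of length at most $r$ is congruent modulo $J_1$ to some $Q^*$ with $Q$ of weight at most $r$. This is clear for $r=0$. By induction and Lemmas~\ref{lem:reduce}(2) and~\ref{lem:pbw}, we may assume that $f=S_\mu$ has length $r$, with $\mu$ supported on $\fB_1\cup\fB_2$. Replacing $\sh$ by $*$ in Eq.~\eqref{eq:pbw} changes $f$ by a shorter element of $A_1$. The product $h$ of the factors from $\fB_2$ is a combination of fixed convergent words, so modulo $J_1$ it can be replaced by the number $\zeta(h)$. This proves the claim.

Next let $Q\ne0$ have weight $r$, and suppose that $\zeta(Q^*)=0$. The part of $Q^*$ of length $r$ is the part of $Q$ of weight $r$, evaluated with the product $\sh$. By Eq.~\eqref{eq:pbw} it is a nonzero combination $\sum q_\mu S_\mu$, with each $\mu$ supported on $\fB_1$. By Lemma~\ref{lem:reduce}(2) there is a combination $f$ of reduced convergent words of length at most $r$ which has the same part of length $r$ and satisfies $\zeta(f)=0$. Proposition~\ref{prop:key} gives $q_\mu=\langle f,X_\mu\rangle=0$ for all these $\mu$, a contradiction.

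So the $y_\beta$ are algebraically independent. The other assertions now follow from the claim and from $J_1\subseteq\ker\zeta$.
\end{proof}

\section{Functional relations and the question of Matsumoto}\label{sec:main}

It remains to allow variable coefficients and several variables. We begin with the action of $d/ds$ on $\cZ$.

\subsection{The differential structure of $\cZ$}
A family of functions is \textbf{differentially independent} over a field if the functions and all their derivatives are algebraically independent over it. Define a linear operator on words by
\[
D(b_1\cdots b_r)=\sum_{i=1}^ra(b_i)\,b_1\cdots b_{i-1}\bigl(b_i\oplus(0,0,1)\bigr)b_{i+1}\cdots b_r .
\]
Then $\frac{d}{ds}\zeta(f)=\zeta(Df)$ for $f\in A_1$.

Let $U_r'$ be the span of the reduced words of length $r$ that contain a moving letter. Put
\[
W_r=U'_r\cap A_1,\qquad W_r^0=\{f\in W_r\mid\langle f,L\rangle=0\},\qquad V_r=W_r/W_r^0 .
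\]
These spaces are graded by the \textbf{order} $k_1+\dots+k_r$ of a word. The operator $D$ changes only moving letters and preserves the excess of each letter. So it maps $U_r'$ and $W_r$ to themselves, and it raises the order by $1$.

\begin{lemma}\label{lem:free}
The operator $D$ induces an injective map on $V_r$.
\end{lemma}
\begin{proof}
Fix the pairs $(a_i,c_i)$, and identify the word with letters $(a_i,c_i,k_i)$ with the monomial $t_1^{k_1}\cdots t_r^{k_r}$. Then $D$ is multiplication by $\sum a_it_i$. Hence $D$ is injective on $U'_r$.

The map $\vartheta(b_1\cdots b_r)=[b_1,[b_2,\dots,[b_{r-1},b_r]\dots]]$ on $U'_r$ has image $L\cap U_r'$. Therefore $W_r^0=W_r\cap\ker\vartheta^t$, where $\vartheta^t$ is the transpose. Both $\vartheta$ and $\vartheta^t$ are linear combinations of permutations of the $r$ positions, so they commute with $D$. Thus $\vartheta^tDf=D\vartheta^tf$ vanishes if and only if $\vartheta^tf$ does.
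\end{proof}

For each $r\ge1$ and each order, choose elements of $W_r$ of that order which represent a basis of the corresponding component of $V_r/DV_r$. Let $(f_i)$ be the family of all these elements.

\begin{theorem}\label{thm:diff}
The functions $\zeta(f_i)$ are differentially independent over $\CC$, and together with their derivatives they generate $\cZ$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:free} and induction on the order, the elements $D^jf_i$ with $j\ge0$ and $f_i\in W_r$ represent a basis of $V_r$. An element of $W_r$ is orthogonal to $\fB_2$ and $\fB_3$, so the $S_\beta$ with $\beta\in\fB_1$ and $|\beta|=r$ represent another basis.

Expand $f\in W_r$ in the basis of Lemma~\ref{lem:pbw}. If $X_\mu$ has at least two factors, then $\zeta(S_\mu)\in\cZ_{r-1}$, as we see by replacing $\sh$ with $*$ in Eq.~\eqref{eq:pbw}. Hence
\[
\zeta(f)-\sum_{\beta\in\fB_1,\ |\beta|=r}\langle f,\beta\rangle\,y_\beta\in\cZ_{r-1}.
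\]
So the $\zeta(D^jf_i)$ with $f_i\in W_r$ arise from the $y_\beta$ with $|\beta|=r$ by an invertible linear substitution, followed by the addition of elements of $\cZ_{r-1}$. By Theorem~\ref{thm:kernel} they are free polynomial generators of $\cZ_r$ over $\cZ_{r-1}$. The theorem follows by induction on $r$.
\end{proof}

\subsection{Coefficients involving the gamma function}
Let $\psi=\Gamma'/\Gamma$. Let $\cP$ be the algebra generated by $s$ and all $\psi^{(k)}(as+c)$ with $a>0$, $c\in\CC$ and $k\in\NN$, and let $\cG$ be its fraction field. Let $\cK$ be the set of meromorphic germs at $0$ that satisfy a nontrivial algebraic differential equation over $\cG$. It is a differential field \cite[Chapter II]{Ko}. It contains the algebraic, exponential and trigonometric functions. It also contains $\Gamma(as+c)$ for $a>0$, and hence, by the reflection formula, for $a<0$.

\begin{lemma}\label{lem:stirling}
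For $0\ne\varphi\in\cP$ there are $\gamma\ne0$, $m\in\ZZ$ and $k\in\NN$ such that $\varphi(s)\sim\gamma s^m(\log s)^k$ as $s\to+i\infty$.
\end{lemma}
\begin{proof}
By Stirling's formula, $\varphi$ has an asymptotic expansion in $\CC((1/s))[\log s]$ that is valid in $|\arg s|\le3\pi/4$. We must show that this expansion is not zero.

Let $\cL$ be the space of functions $\gamma+\int_0^\infty\kappa(t)e^{-st}\,dt$ of large real $s$, where $\gamma\in\CC$ and $\kappa$ is analytic at every point of $[0,\infty)$ and has at most exponential growth. Convolution preserves these conditions on $\kappa$, so $\cL$ is an algebra. It contains $1/s$ and is closed under differentiation. It also contains $\psi(as+c)-\log s$, because Gauss's integral for $\psi$ gives
\[
\psi(as+c)-\log(as)=\int_0^\infty\Bigl(\frac1t-\frac{e^{-ct}}{1-e^{-t}}\Bigr)e^{-ast}\,dt .
\]
So $s^{-l}\varphi$ is a polynomial in $\log s$ with coefficients in $\cL$, for some $l$. By Watson's lemma, an element of $\cL$ has the expansion $\gamma+\sum_j\kappa^{(j)}(0)s^{-j-1}$. This is zero only if $\gamma=0$ and $\kappa=0$. Hence the expansion of $\varphi$ is zero only if $\varphi=0$.
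\end{proof}

\begin{prop}\label{prop:disjoint}
Elements of $\cZ$ that are linearly independent over $\CC$ are linearly independent over $\cK$.
\end{prop}
\begin{proof}
Suppose first that $\sum\varphi_jZ_j=0$ with $Z_j\in\cZ$ and with $\varphi_j\in\cP$ not all zero. The identity holds along the imaginary axis, where each $Z_j(iy)$ is an absolutely convergent trigonometric series and so is bounded. Divide by the largest of the scales $s^m(\log s)^k$ given by Lemma~\ref{lem:stirling}. We obtain constants $\gamma_j$, not all zero, with $\sum\gamma_jZ_j(iy)\to0$ as $y\to\infty$. By Lemma~\ref{lem:mean}, $\sum\gamma_jZ_j=0$. This proves the assertion with $\cG$ in place of $\cK$.

In particular, the functions $\zeta(f_i)$ of Theorem~\ref{thm:diff} are differentially independent over $\cG$. The field $\cK$ has differential transcendence degree $0$ over $\cG$, and this degree is additive in towers \cite[Chapter II]{Ko}. So any $q$ of these functions generate an extension of $\cK$ of differential transcendence degree $q$, that is, they remain differentially independent over $\cK$. The monomials in the $\zeta(f_i)$ and their derivatives are thus a $\CC$-basis of $\cZ$ which is linearly independent over $\cK$. The proposition follows.
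\end{proof}

\subsection{The relations in several variables}
Now let $d\ge1$ be arbitrary.

\begin{defn}
A holomorphic germ $\varphi$ at $0\in\CC^d$ is \textbf{admissible} if $z\mapsto\varphi(z\omega)$ lies in $\cK$ for every $\omega\in\RR^d$. Let $\cO_d$ be the algebra of admissible germs.
\end{defn}

Polynomials and their exponentials are admissible. So are $1/\Gamma(c+a\cdot s)$ and $\Gamma^{(k)}(c+a\cdot s)$ for nonzero $a\in\RR^d$, the latter after multiplication by a power of $a\cdot s$ if $c$ is a pole. Quotients of admissible germs are covered by clearing denominators. By Lemma~\ref{lem:reduce}(1), the harmonic product turns any polynomial relation among the $\zeta(w;s)$ into a linear one. The next theorem therefore describes all polynomial relations.

\begin{theorem}\label{thm:main}
Let $w_1,\dots,w_m$ be convergent words on $B_d$, and let $\varphi_1,\dots,\varphi_m\in\cO_d$. Then
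\[
\varphi_1(s)\zeta(w_1;s)+\dots+\varphi_m(s)\zeta(w_m;s)=0
\]
near $s=0$ if and only if $\sum_j\varphi_j\otimes w_j\in\cO_d\otimes J_d$. In other words, every relation is a combination of standard relations with admissible coefficients.
\end{theorem}
\begin{proof}
Since $J_d\subseteq\ker\zeta$, it suffices to prove the following. If $h_1,\dots,h_l\in A_d$ are linearly independent modulo $J_d$, and $\sum\chi_j\zeta(h_j)=0$ with $\chi_j\in\cO_d$, then every $\chi_j$ is zero.

Let $\Lambda\subset\RR^d$ be the $\QQ$-span of the slopes in the $h_j$. For $\omega\in\RR^d$ outside a countable union of hyperplanes, the map $a\mapsto a\cdot\omega$ is injective on $\Lambda$. Fix such an $\omega$. Let $h_j^\omega\in A_1$ be obtained from $h_j$ by replacing each slope $a$ with $a\cdot\omega$. Then $\zeta(h_j^\omega;z)=\zeta(h_j;z\omega)$.

Choose a $\QQ$-linear map $\sigma:\RR\to\RR^d$ with $\sigma(a\cdot\omega)=a$ for all $a\in\Lambda$. Applying $\sigma$ to the slopes gives an algebra homomorphism $A_1\to A_d$. It preserves each fixed word and sends Faulhaber elements to Faulhaber elements, so it maps $J_1$ into $J_d$. It also sends $h_j^\omega$ to $h_j$. Hence the $h_j^\omega$ are linearly independent modulo $J_1$.

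By Theorem~\ref{thm:kernel} and Proposition~\ref{prop:disjoint}, the $\zeta(h_j^\omega)$ are linearly independent over $\cK$. Therefore $\chi_j(z\omega)=0$ identically in $z$. Each homogeneous part of the Taylor series of $\chi_j$ thus vanishes on a dense subset of $\RR^d$, and so $\chi_j=0$.
\end{proof}

\begin{coro}\label{co:linear}
The constant $1$ and the functions $\zeta(w;s)$, where $w$ runs over the reduced convergent words on $B_d$ whose last letter is moving, are linearly independent over $\cO_d$.
\end{coro}
\begin{proof}
By Theorem~\ref{thm:main} it suffices to prove independence over $\CC$. By restricting to a line as in its proof, we may assume that $d=1$. Let $f$ be a nonzero combination of these words and $1$ with $\zeta(f)=0$, and let $r$ be the greatest length that occurs in $f$.

Among the words of length $r$ in $f$, choose $w$ for which the sum of the positions of the fixed letters is greatest. Write $w=x_1b_1\cdots x_mb_m$ with fixed words $x_i$ and moving letters $b_i$. By Eq.~\eqref{eq:ad}, the product $\ad_{x_1}(b_1)\cdots\ad_{x_m}(b_m)$ equals $w$ plus a combination of words for which that sum is larger. Its pairing with $f$ is therefore $\langle f,w\rangle\ne0$. This contradicts Proposition~\ref{prop:key}.
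\end{proof}

Recall that, for a given total order on the letters, a \textbf{Lyndon word} is a nonempty word that is lexicographically smaller than each of its proper nonempty suffixes.

\begin{coro}\label{co:lyndon}
Let $d=1$ and fix any total order on the letters. The functions $\zeta(w;s)$, where $w$ runs over the reduced convergent Lyndon words of order $0$ that contain a moving letter, are differentially independent over $\cK$.
\end{coro}
\begin{proof}
The standard bracketing of a Lyndon word $w$ is an element of $L$ that equals $w$ plus a combination of larger words of the same length \cite[Theorem 5.1]{Re}. So those of our words that have length $r$ are linearly independent in $V_r$. As $DV_r$ has no component of order $0$, they can be included in the family $(f_i)$. Now apply Theorem~\ref{thm:diff} and Proposition~\ref{prop:disjoint}.
\end{proof}

In depth one, results of this kind go back to Hilbert \cite{Hi} and Ostrowski \cite{Os}. For the joint independence of the Riemann zeta function and the gamma function see \cite{Mar} and the recent preprint \cite{ZG}. The new content of Corollary~\ref{co:lyndon} lies in higher depth.

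\begin{exam}
Take any linear relation among multiple zeta values, such as a sum formula or a duality relation. Replace its arguments by affine forms with real slopes that take the given values at $s=0$, in such a way that the last argument of each term moves. By Corollary~\ref{co:linear}, the resulting functions satisfy no linear relation with admissible coefficients. Adding further terms of the same kind does not help. For Euler's identity we can say more. If $a_1,a_2,a_3$ are real, $(a_1,a_2)\ne(0,0)$ and $a_3\ne0$, then
\[
\zeta(1+a_1s,2+a_2s)\quad\text{and}\quad\zeta(3+a_3s)
\]
are differentially independent over $\cK$, by Corollary~\ref{co:lyndon}.
\end{exam}

\begin{exam}
The identities
\[
\zeta(0,s)=\zeta(s-1)-\zeta(s),\qquad
\zeta(s,2)+\zeta(2,s)+\zeta(s+2)=\frac{\pi^2}{6}\zeta(s)
\]
are standard relations of the two kinds. They show that Corollary~\ref{co:linear} needs reduced words and a moving last letter. Riemann's equation
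\[
\zeta(1-s)=2(2\pi)^{-s}\cos(\pi s/2)\Gamma(s)\zeta(s)
\]
shows that it also needs a common point of convergence. Finally, Eq.~\eqref{eq:hmo} shows that Euler's identity does extend once infinitely many terms are allowed.
\end{exam}

\end{document}
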